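# Polygon-universal graphs: holes, and fast recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ophelders, Rutter, Speckmann and Verbeek characterized the graphs that can be drawn in every simple polygon with a given cycle on the boundary. They asked whether a similar characterization exists for polygons with holes, and whether universality can be tested in subquadratic time. If the holes are obstacles, we give a complete characterization, for both arbitrary and planar drawings. If the holes are also prescribed cycles of the graph, universality is $\Pi_2^p$-hard with a single hole, so no similar characterization exists unless NP = coNP. Without holes, we recognize universal plane instances in $O(n)$ time and general instances in $O(m\sqrt n)$ time.

## 1. Introduction

An *instance* $(G,C)$ is a connected simple graph $G$, with $n$ vertices and $m$ edges, together with a cycle $C=c_0\dots c_{t-1}$. Indices are taken modulo $t$. We write $d$ for distance in $G$, and $\|i-j\|$ for the distance between $c_i$ and $c_j$ along $C$. A *plane instance* comes with a planar embedding in which $C$ bounds the outer face. Boundaries are labelled counterclockwise.

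Let $P$ be a closed polygon with outer vertices $p_0,\dots,p_{t-1}$. It may have holes, which are pairwise disjoint simple polygons strictly inside the outer boundary. As in [1], a *drawing in $P$* is a map $V(G)\to P$ that sends each $c_i$ to $p_i$ and each edge to a segment contained in $P$. Vertices may coincide and edges may cross, unless we call the drawing *planar*. An instance is *universal* if it has a drawing in every simple $t$-gon.

### Previous results

The cycle $C$ is *isometric* if $d(c_i,c_j)=\|i-j\|$ for all $i,j$. A *tripod* consists of a vertex $v$, positive integers $\alpha,\beta,\gamma$ with sum $t/2$, and indices $i$, $j=i+\alpha+\beta$, $k=j+\beta+\gamma$, such that
$$d(v,c_i)=\alpha,\qquad d(v,c_j)=\beta,\qquad d(v,c_k)=\gamma .$$

**Theorem 0** (Ophelders, Rutter, Speckmann, Verbeek [1]). *An instance is universal if and only if $C$ is isometric and there is no tripod. A universal plane instance has a planar drawing in every simple $t$-gon.*

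These are their Pair and Triple Conditions. I follow the arXiv version of [1] and have not seen the journal text. Read literally, the Triple Condition there also forbids a leg of length zero, which would exclude a bare even cycle. The sufficiency proof in [1] produces three arcs shorter than $t/2$, that is, three positive legs, as stated above.

The authors of [1] end with two questions.

1. Is there a similar characterization for polygons with holes, or is that problem $\forall\exists\mathbb R$-complete?
2. A direct test of the two conditions takes at least cubic time. Can (planar) universality be tested in $o(n^2)$ time?

I know of no earlier answer to either question. The closest results are these.

- Planar drawing in one *given* polygon with holes is $\exists\mathbb R$-complete [2].
- Isometry of a subgraph can be tested in $O(nm)$ time, and faster in planar graphs; see Cabello [6].
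- For plane instances, isometry of $C$ can be tested with multiple-source shortest paths [7, 8].

None of these algorithms addresses tripods.

### New results

Question 1 has two readings, depending on whether $G$ is attached to the holes. We treat both.

A map between the vertex sets of two graphs is *nonexpansive* if it sends adjacent vertices to equal or adjacent vertices. A *retraction* is a nonexpansive map $G\to C$ that fixes $C$.

**Theorem A (holes as obstacles).** *The following are equivalent.*

1. *$(G,C)$ has a drawing in every polygon with holes that has $t$ outer vertices.*
2. *$G$ has a retraction onto $C$.*

*For plane instances, they are also equivalent to each of the following.*

3. *Some inner face of $G$ is enclosed by no cycle of length less than $t$.*
4. *$(G,C)$ has a planar drawing, with the given embedding, in every polygon with holes that has $t$ outer vertices.*

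Retraction onto a 4-cycle is NP-complete [3]. So this form of universality is NP-complete in general, while for plane instances it can be tested by minimum cuts in the dual graph. Retractions of planar graphs onto cycles were studied in [4, 5]. I do not claim the equivalence of (2) and (3) as new. The new statements are the geometric ones, (1) and (4).

For the second reading, let $C'$ be a cycle of $G$ of length $s$, disjoint from $C$. Call $(G,C,C')$ *universal* if every polygon with $t$ outer vertices and one $s$-gonal hole admits a drawing that also maps $C'$, vertex by vertex, to the hole.

**Theorem B (a prescribed hole).** *Deciding whether $(G,C,C')$ is universal is $\Pi_2^p$-hard.*

Hence, unless NP = coNP, neither universality nor its failure has polynomially checkable certificates once there is a hole.

**Theorem C (recognition).** *Universality of $(G,C)$ can be decided deterministically*

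1. *in $O(n)$ time for plane instances;*
2. *in $O(m\min\{t,n/t\})\subseteq O(m\sqrt n)$ time for all instances.*

*Moreover, for $0<\varepsilon\le 1/2$, an $O(n^{3/2-\varepsilon})$ algorithm for instances with $m=O(n)$ would detect triangles in $N$-vertex graphs in $O(N^{3-2\varepsilon})$ time.*

Part 1 is optimal. For sparse graphs, the exponent in part 2 is optimal among combinatorial algorithms under the Boolean matrix multiplication conjecture [12].

I do not determine whether the problem of Theorem B is $\forall\exists\mathbb R$-complete, and I do not treat its planar variant.

## 2. Thin annuli

Regard $\mathbb Z_s$ as a cycle. The following lemma turns drawings into maps to cycles.

**Lemma 1.** *Let $4\le s\le t$, and let $\theta:\mathbb Z_t\to\mathbb Z_s$ be the map given by contracting $t-s$ edges of $C$. There is a convex $t$-gon with one convex $s$-gonal hole such that every drawing of $(G,C)$ in it yields a nonexpansive map $g:G\to\mathbb Z_s$ with $g(c_i)=\theta(i)$.*

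*Proof.* Let $Q$ be a regular $s$-gon inscribed in the unit circle, with corners $z_0,\dots,z_{s-1}$. Place the $p_i$ on the circle in cyclic order, with $p_i$ within $\varepsilon$ of $z_{\theta(i)}$ and with every $z_j$ used. Take $(1-\varepsilon)Q$ as the hole, and call the result $P_\varepsilon$. Label each point of $P_\varepsilon$ by the index of a nearest corner of $Q$.

We claim that, for small $\varepsilon$, the ends of every segment in $P_\varepsilon$ have equal or adjacent labels. Otherwise, let $\varepsilon\to0$ and pass to a subsequence. We obtain a segment in $\partial Q$, possibly a point, whose ends have nearest corners that are distinct and nonadjacent. But such a segment lies in one side of $Q$, and all nearest corners of its points are ends of that side. This proves the claim, and the labels define $g$. ∎

## 3. Proof of Theorem A

A retraction gives a drawing on the outer boundary, so (2) implies (1). For $t\ge4$, Lemma 1 with $s=t$ gives the converse. Clearly (4) implies (1).

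For $t=3$, conditions (2) and (3) always hold, and so does (4). Indeed, take a planar straight-line drawing in the outer triangle (Fáry's theorem). Apply the projective map that multiplies the barycentric coordinate of $p_0$ by a large constant. All interior vertices approach $p_0$, so all edges approach the boundary and avoid the holes.

It remains to prove (2) ⇒ (3) ⇒ (4) for plane instances with $t\ge4$.

Given a nonexpansive map $r$ to $C=\mathbb Z_t$, give each oriented edge $uv$ the *increment* in $\{-1,0,1\}$ congruent to $r(v)-r(u)$. The increments along a closed walk sum to $t$ times the winding number of its image. For a set $X$ of inner faces, let $\partial X$ be the set of edges that have $X$ on exactly one side. Call $X$ *small* if $|\partial X|<t$.

### (2) implies (3)

Let $b(X)$ be the sum of the counterclockwise increments around all faces of $X$. It is a multiple of $t$. Cancellation gives $|b(X)|\le|\partial X|$, so $b$ vanishes on small sets. On the set of all inner faces, $b=t$.

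Suppose (3) fails. Then small sets cover the inner faces. Choose such a cover of minimum total size. Counting edges gives
$$|\partial(X\setminus Y)|+|\partial(Y\setminus X)|\le|\partial X|+|\partial Y|.$$
If two members $X,Y$ overlapped, we could therefore replace $X$ by $X\setminus Y$, or $Y$ by $Y\setminus X$. So the cover is a partition. Summing $b$ over it gives $t=0$, a contradiction.

### (3) implies (4)

A *labelled annulus* is a simple plane graph $H$ with the following properties:

- $C$ bounds the outer face, and a disjoint cycle $C^*=c^*_0\dots c^*_{t-1}$ bounds an inner face;
- all other faces are triangles;
- there is a nonexpansive map $r:H\to\mathbb Z_t$ with $r(c_i)=r(c_i^*)=i$.

**Lemma 2.** *If (3) holds, then $G$ is a plane subgraph of a labelled annulus.*

*Proof.* Let $F$ be the face in (3). If $F\in X$, then $\partial X$ is an edge-disjoint union of cycles, one of which encloses $F$. So $X$ is not small. By Menger's theorem, the dual graph has $t$ edge-disjoint paths from $F$ to the outer face. Each edge of $C$ is crossed outwards by exactly one of them.

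Give an oriented edge of $G$ the value $1$ if a path crosses it from left to right, $-1$ if a path crosses it from right to left, and $0$ otherwise. The counterclockwise sum is $t$ around $F$ and $0$ around every other inner face. Summing along paths from $c_0$, modulo $t$, therefore defines a retraction $r$. Under $r$, the boundary of $F$ has winding number one, and every other inner face boundary has winding number zero.

Draw a new cycle $C^*$ inside $F$ and set $r(c_i^*)=i$. By these winding numbers, $r$ extends face by face to a continuous map from the annulus between $C$ and $C^*$ to the circle $C$. Triangulate this annulus as a simplicial complex, adding vertices only inside faces, so that $G\cup C^*$ is a subcomplex.

Now apply relative simplicial approximation [10]: if a continuous map between finite complexes is simplicial on a subcomplex $L$, then there is a subdivision that leaves $L$ unchanged and a simplicial map on it that agrees with the given map on $L$. With $L=G\cup C^*$, the graph of this subdivision is a labelled annulus. ∎

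Move all outer edges of $P$ inwards by the same small distance, obtaining corners $p_i^*$. If the distance is small enough, the resulting collar avoids the holes and is tiled by the convex trapezoids $p_ip_{i+1}p^*_{i+1}p^*_i$. The next lemma therefore completes the proof. It adapts the usual contraction proof of Fáry's theorem.

**Lemma 3.** *Every labelled annulus has a planar straight-line drawing in the collar, with its given embedding, in which $c_i\mapsto p_i$ and $c_i^*\mapsto p_i^*$.*

*Proof.* We use induction on the number of vertices. Since $t\ge4$, increments sum to zero around every 3-cycle. They therefore sum to $t$ around any cycle that encloses the face $C^*$, so no 3-cycle encloses that face.

If a 3-cycle has vertices inside, delete them and apply induction. Then reinsert them, using Fáry's theorem and an affine map. We may thus assume that every 3-cycle bounds a face.

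*Suppose there is a vertex $v\notin C\cup C^*$.* Its neighbours form a cycle. If none has label $r(v)$, they all have labels $r(v)\pm1$. These two labels are nonadjacent, so all the neighbours have the same label, and we give $v$ that label too. Hence we may assume that $v$ has a neighbour $u$ with $r(u)=r(v)$.

Let $u,w_0,\dots,w_k$ be the neighbours of $v$ in cyclic order. Since all 3-cycles are faces, only $w_0$ and $w_k$ are adjacent to $u$. Contracting $v$ into $u$ thus gives a smaller labelled annulus, which we draw by induction.

In this drawing, the triangles $uw_jw_{j+1}$ fill the simple polygon $uw_0\dots w_k$. Remove its diagonals, and put $v$ very close to $u$ on the bisector of the interior angle. Then $v$ is strictly on the inner side of each line $w_jw_{j+1}$, because $u$ is. It is strictly on the inner side of $uw_0$ and $w_ku$, because each half-angle is less than $\pi$. So $v$ lies in the interior of the kernel of this polygon, and its edges can be drawn without crossings.

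*Suppose all vertices lie on $C\cup C^*$.* The labels forbid chords of either cycle. So the triangles form a cyclic strip, and consecutive edges $c_ic_j^*$ differ by advancing one index. The difference $j-i$ changes by one at each step and stays in $\{-1,0,1\}$ modulo $t$. As $t\ge4$, it is zero at every second step. The edges between the cycles are therefore all the $c_ic_i^*$ and one diagonal of each trapezoid, which gives a planar drawing. ∎

## 4. Proof of Theorem B

We reduce from deciding a sentence $\forall x_1\dots x_N\,\exists y\ \varphi(x,y)$ with $\varphi$ in conjunctive normal form. This problem is $\Pi_2^p$-complete [11]. We assume $N\ge1$ and that no clause contains a variable twice.

The hole will be slightly shorter than $C$. A thin annulus must then contract some edges of $C$, and its choice of edges encodes $x$. The graph contains "sensors" that read this choice. The main task is to show that *every* polygon either gives a reading for each $x_i$ or triggers an "alarm" that satisfies all clauses.

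Let $\lambda$ denote link distance in $P$, the least number of segments of a path in $P$ between two points. A path of length $\ell$ with prescribed ends can be drawn exactly when the ends are at link distance at most $\ell$. Following the boundary gives $\lambda(p_i,p_j)\le\|i-j\|$.

### 4.1 Construction

Put $D=6N$ and $a_i=12i-6$ for $1\le i\le N$. Introduce new Boolean variables:

- *alarms* $A_0,\dots,A_5$;
- *sensors* $S^0_{i,a}$ for $a_i\le a\le a_i+3D$;
- *sensors* $S^1_{i,a}$ for $a_i-3D\le a\le a_i$.

Thus $0\le a\le5D$ for $S^0_{i,a}$, and $-3D\le a\le2D$ for $S^1_{i,a}$. Add to $\varphi$ the clauses
$$x_i\vee\bigvee_aS^0_{i,a}\qquad\text{and}\qquad\neg x_i\vee\bigvee_aS^1_{i,a}\qquad(1\le i\le N).\tag{1}$$
Then append $A_0\vee\dots\vee A_5$ to every clause. Call the resulting formula $\psi$, and let $V$ be its number of variables. Set
$$R=100D(2V+1),\qquad t=6R,\qquad s=t-D.$$

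A *station* is a multiple of $100D$ in $\mathbb Z_t$. The *antipode* of $j$ is $j+3R$.

Start with the cycle $C$, and add a vertex for each variable and each clause of $\psi$. Each variable $v$ gets two stations, $T(v)$ for true and $F(v)$ for false. Some variables are joined to $C$ by paths called *tethers*. All paths in the construction have new internal vertices.

| Variable | $T(v)$ | $F(v)$ lies in | Tethers |
|---|---|---|---|
| $A_j$ | $(j+2)R$ | $(jR,(j+1)R)$ | length $2R-3D$ to $c_{jR}$ |
| $S^0_{i,a}$ | $-2R$ | $(0,R)$ | length $2R$ to $c_{-4R}$; length $2R+6i-1$ to $c_a$ |
| $S^1_{i,a}$ | $2R$ | $(-R,0)$ | length $2R$ to $c_{4R}$; length $2R-D-6i+4$ to $c_a$ |
| $x_i$, $y_j$ | in $(2R,3R)$ | $(2R,3R)$ | none |

Choose the stations in the open intervals to be pairwise distinct. This is possible because each interval contains $2V$ stations.

The *falsifying station* of the literal $v$ is $F(v)$, and that of $\neg v$ is $T(v)$. Alarms and sensors occur only positively. Hence the falsifying station of any literal in $\psi$ belongs to just one variable.

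The *list* of a variable $v$ is $\{T(v),F(v)\}$. The list of a clause consists of the antipodes of the falsifying stations of its literals. The *tolerance* $e(v)$ is $13D$ for sensors, and $0$ for other variables and for clauses. Complete $G$ as follows.

- **List paths.** For each variable or clause $v$, and each $j\in\mathbb Z_t$ at distance more than $e(v)+D$ from its list, join $v$ to $c_{j+3R}$ by a path of length $3R-D-1$.
- **Clause paths.** Join each clause to each of its variables by a path of length $3R-50D$.
- **The hole.** Add a cycle $C'$ of length $s$, joined to $c_0$ by a path of length $t+s$.

The last path can always be drawn, since a triangulation of $P$ is a connected graph on $t+s$ vertices. The construction takes polynomial time.

### 4.2 If the instance is universal, the sentence is true

Fix $\xi\in\{0,1\}^N$. For each $i$, contract the six edges of $C$ just before $c_{a_i}$ if $\xi_i=0$, and the six just after it if $\xi_i=1$. This contracts $D$ edges, all between $c_0$ and $c_{2D}$. The resulting map $\mathbb Z_t\to\mathbb Z_s$ lifts to a nondecreasing integer function $\theta$ with
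$$\theta(j)=j\ \ (2D-t\le j\le0),\qquad\theta(j)=j-D\ \ (2D\le j\le t),\qquad\theta(a_i)=6(i-1)+6\xi_i .$$

Universality and Lemma 1 give a nonexpansive map $g:G\to\mathbb Z_s$ extending $\theta$. For each vertex $v$, choose a $\theta$-preimage $\pi(v)\in\mathbb Z_t$ of $g(v)$, with $\pi(c_j)=j$. Contracting $D$ edges reduces distances by at most $D$, so
$$\|\pi(u)-\pi(v)\|\le d(u,v)+D.\tag{2}$$

By (2), the list path from $v$ to $c_{j+3R}$ excludes $\pi(v)=j$. So for each variable or clause $v$, the position $\pi(v)$ is within $e(v)+D$ of a unique station $\sigma(v)$ in its list. This defines a truth assignment.

*The assignment satisfies $\psi$.* Suppose a clause $w$ and one of its variables $v$ had antipodal stations. Then $\|\pi(w)-\pi(v)\|\ge3R-15D$, whereas (2) bounds this distance by $3R-49D$. So the literal selected by $\sigma(w)$ is true.

*All alarms are false.* If $A_j$ were true, then $\|\pi(A_j)-jR\|\ge2R-D$. Its tether and (2) bound this distance by $2R-2D$.

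*If $S^b_{i,a}$ is true, then $\xi_i=b$.* For $b=0$, represent the position of the sensor by an integer $j$ within $14D$ of $-2R$. Both $\theta(j)-\theta(-4R)$ and $\theta(a)-\theta(j)$ lie in $[0,s/2]$. They are therefore distances in $\mathbb Z_s$, and are bounded by the two tether lengths. Adding the bounds gives
$$\theta(a)+4R\le4R+6i-1.$$
Hence $\theta(a_i)\le\theta(a)<6i$, and $\xi_i=0$. For $b=1$, the same argument with $j$ near $2R$ gives
$$4R-D-\theta(a)\le4R-D-6i+4.$$
Hence $\theta(a_i)\ge\theta(a)>6(i-1)$, and $\xi_i=1$.

The clauses (1) now force $x=\xi$, and the remaining clauses show that $\varphi(\xi,y)$ is satisfiable. Since $\xi$ was arbitrary, the sentence is true.

### 4.3 If the sentence is true, the instance is universal

Fix any polygon $P$ with $t$ outer vertices and an $s$-gonal hole. Call an alarm or sensor $v$ *available* if it can be placed within link distance $e(v)$ of $p_{T(v)}$ so that its tethers can be drawn.

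**Lemma 4.** *If $\psi$ has a satisfying assignment in which all true alarms and sensors are available, then $G$ has a drawing in $P$.*

*Proof.* For a variable $v$, let $\sigma(v)$ be the station of its truth value. Place true alarms and sensors as their availability allows, and place every other variable at $p_{\sigma(v)}$. The table shows that the tethers of false variables can be drawn along the boundary.

For each clause $w$, choose a true literal. Let $\sigma(w)$ be the antipode of its falsifying station, and place $w$ at $p_{\sigma(w)}$.

The ends of a list path from $v$ to $c_{j+3R}$ are at link distance at most
$$e(v)+3R-\|\sigma(v)-j\|\le3R-D-1.$$
No variable $v$ has $\sigma(v)$ antipodal to $\sigma(w)$. So the ends of a clause path are at link distance at most $3R-100D+13D$. All paths can therefore be drawn. ∎

**Lemma 5.** *Either some alarm is available, or for every $i$ some sensor $S^b_{i,a}$ is available.*

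*Proof.* Triangulate $P$ by diagonals. A *pocket of span $a'-a$* is a hole-free polygon $p_ap_{a+1}\dots p_{a'}$ cut off by a diagonal.

*Case 1: some pocket has span greater than $3D$.* Take such a pocket of minimum span. The triangle inside it on its diagonal splits the span into two parts, each at most $3D$. The span is thus at most $6D<R$, so the index interval of the pocket lies in some $[jR,(j+2)R]$. Using the diagonal as a shortcut gives
$$\lambda(p_{jR},p_{(j+2)R})\le2R-3D.$$
Hence $A_{j\bmod 6}$ is available.

*Case 2: all pockets have span at most $3D$.* Call a diagonal from the outer boundary to the hole a *rung*. Rungs exist because the triangulation is connected.

Cutting along one rung gives a triangulated disk, in which the rungs are linearly ordered from one copy of the cut to the other. Write them as $p_{u_k}q_k$ for $0\le k\le\kappa$. Here $u_0\le\dots\le u_\kappa=u_0+t$, and the vertices $q_k$ advance weakly once around the hole.

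A triangle that contains a rung contains exactly two, and these are consecutive. So if $u_k<u_{k+1}$, then $q_k=q_{k+1}$, and $p_{u_k}p_{u_{k+1}}$ is a boundary edge or cuts off a pocket. In particular $u_{k+1}-u_k\le3D$ for all $k$. We may therefore choose the cut so that $-3R\le u_0\le-3R+3D$.

Define a walk $W$ as follows. Follow the outer boundary forwards from $p_{-4R}$ to $p_{u_0}$, cross the rung, and go once around the hole. Cross back to $p_{u_0+t}$, and follow the outer boundary forwards to $p_{4R}$. The length of $W$ is
$$(u_0+4R)+1+s+1+(4R-u_0-t)=8R-D+2.$$

Fix $i$, and choose $k$ with $u_k\le a_i<u_{k+1}$. The vertex $q_k$ sees both $p_{u_k}$ and $p_{u_{k+1}}$. Split $W$ at $q_k$.

- Suppose the first part has length at most $4R+6i-2$. Extend it to $p_a$, where $a=u_{k+1}$, and let $v=S^0_{i,a}$.
- Otherwise the second part has length at most $4R-D-6i+3$. Extend it backwards to $p_a$, where $a=u_k$, and let $v=S^1_{i,a}$.

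Let the tethers of $v$ have lengths $\ell_1,\ell_2$ and end at the polygon vertices $z_1,z_2$. In both cases we have found a walk from $z_1$ to $z_2$ of length at most $\ell_1+\ell_2$.

Choose $h$ with $|u_h-T(v)|\le3D$, where $T(v)=\pm2R$. Then $h\le k$ in the first case and $h>k$ in the second, so the walk passes through $q=q_h$. Thus
$$\lambda(z_1,q)+\lambda(q,z_2)\le\ell_1+\ell_2,\qquad\lambda(q,p_{T(v)})\le3D+1\le4D.\tag{3}$$
The table gives $\lambda(p_{T(v)},z_j)\le\ell_j+5D$ for $j=1,2$. Hence $\lambda(q,z_j)\le\ell_j+9D$.

If $\lambda(q,z_j)\le\ell_j$ for both $j$, place $v$ at $q$. Otherwise, say $\lambda(q,z_1)=\ell_1+\delta$ with $0<\delta\le9D$. By (3), $\lambda(q,z_2)\le\ell_2-\delta$. Move $\delta$ links from $q$ along a minimum-link path to $z_1$, and place $v$ there. Both tethers can be drawn, and $v$ is within $13D$ links of $p_{T(v)}$. So $v$ is available. ∎

If an alarm is available, set it true and all other variables false. Otherwise, for each $i$, set one available sensor $S^b_{i,a}$ true and put $x_i=b$. Set all other sensors and alarms false, and choose $y$ satisfying $\varphi(x,y)$. In both cases $\psi$ is satisfied, and Lemma 4 gives a drawing. This proves Theorem B. ∎

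## 5. Proof of Theorem C

By Theorem 0, it suffices to test isometry and then to search for a tripod. Every shortest arc of $C$ extends to an arc of length $\lfloor t/2\rfloor$. So $C$ is isometric exactly when
$$d(c_k,c_{k+\lfloor t/2\rfloor})=\lfloor t/2\rfloor\quad\text{for all }k.\tag{4}$$
Tripods exist only if $t$ is even and $t\ge6$. We first reduce the search for them to at most $6n$ distance queries.

### 5.1 Six candidates per vertex

A *candidate* is a tuple $(v,i,j,k,\alpha,\beta,\gamma)$ with $\gamma\ge t/6$ that meets all the requirements of a tripod, except possibly $d(v,c_k)=\gamma$. If $C$ is isometric, every candidate satisfies
$$d(c_k,c_i)=\alpha+\gamma,\qquad\text{and hence}\qquad d(v,c_k)\ge\gamma.\tag{5}$$

**Lemma 6.** *Let $C$ be isometric, with $t\ge6$ even. In $O(m)$ time one can list at most $6n$ candidates that include a tripod if any tripod exists. One also obtains six rooted forests, with roots on $C$, in which all paths to roots are shortest paths of $G$. Each candidate comes with a forest in which the root of $v$ is $c_i$.*

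*Proof.* Put $\rho=t/2-\lfloor t/3\rfloor\ge t/6$. Consider the six integer windows
$$W=\{w,\dots,w+t/2-1\},\qquad w=0,\rho,\dots,5\rho.$$
For each window and each vertex $v$, define
$$X(v)=\min_{i\in W}\bigl(i+d(v,c_i)\bigr),\qquad Y(v)=\max_{j\in W}\bigl(j-d(v,c_j)\bigr).$$
Let $i(v)$ be the largest minimizer and $j(v)$ the smallest maximizer.

A breadth-first search in which the source $c_i$ is released at time $i$ computes all $X(v)$ and $i(v)$ in $O(m)$ time. Among simultaneous arrivals at a vertex, it keeps the largest source index. Its parent pointers give the required forest. The values $Y(v)$ and $j(v)$ are computed symmetrically.

If $X(v)=Y(v)$, put
$$i=i(v),\quad j=j(v),\quad\alpha=X(v)-i,\quad\beta=j-X(v),\quad\gamma=t/2-\alpha-\beta,\quad k=j+\beta+\gamma.$$
List this tuple if $\alpha,\beta>0$ and $\gamma\ge t/6$. It is then a candidate.

Now take any tripod $(v,i,j,k,\alpha,\beta,\gamma)$. Rotate its three legs so that $\gamma$ is longest, and take $0\le i<t$. Then $\gamma\ge t/6$ and $j-i\le\lfloor t/3\rfloor$. So the window with $w=\rho\lfloor i/\rho\rfloor$ contains both $i$ and $j$.

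Isometry gives $Y(v)\le X(v)$, while the tripod gives
$$X(v)\le i+\alpha=j-\beta\le Y(v).$$
Hence $X(v)=Y(v)$, the index $i$ is a minimizer, and $j$ is a maximizer.

Suppose $i(v)=i+\delta$ with $\delta>0$. Then $d(v,c_{i+\delta})=\alpha-\delta$, so $d(c_{i+\delta},c_k)\le\alpha+\gamma-\delta$. But the two arcs between these cycle vertices have lengths $\alpha+\gamma+\delta$ and $\alpha+2\beta+\gamma-\delta$. Both are longer, contradicting isometry. So $i(v)=i$, and symmetrically $j(v)=j$. The tripod is listed. ∎

### 5.2 Plane instances in linear time

We use the following theorem of Eisenstat and Klein [8]; see also [9].

> For a connected, undirected, unit-length plane graph with $n$ vertices, one can compute in $O(n)$ time a shortest-path tree rooted at an outer vertex, together with a list of parent changes that turns it successively into shortest-path trees rooted at the other outer vertices, in cyclic order.

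For an oriented edge $uw$, let
$$I(u,w)=\{k\in\mathbb Z_t: d(c_k,w)=d(c_k,u)+1\}.$$

**Lemma 7.** *Each $I(u,w)$ is a cyclic interval, and all of them can be computed in $O(n)$ time.*

*Proof.* The first claim follows from a standard crossing argument. Suppose $k_1,k_2,k_3,k_4$ occur in cyclic order, with $k_1,k_3\in I(u,w)$ and $k_2,k_4\notin I(u,w)$. Take shortest paths from $c_{k_1}$ and $c_{k_3}$ to $u$, and from $c_{k_2}$ and $c_{k_4}$ to $w$. By planarity, one of the first two meets one of the last two at a vertex $z$.

The first of these paths extends to a shortest path to $w$, so $d(z,w)=d(z,u)+1$. The second can then be rerouted from $z$ through $u$ without changing its length. This puts $k_2$ or $k_4$ in $I(u,w)$, a contradiction.

For the computation, subdivide every edge $uw$ into a path $u,z,z',w$, and apply the quoted theorem. Fix an original cycle vertex $c_k$ as the root. The routes to $z'$ through $u$ and through $w$ have lengths $3d(c_k,u)+2$ and $3d(c_k,w)+1$. They never tie. The parent of $z'$ is therefore $z$ exactly when $k\in I(u,w)$.

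Scan the list of changes. Whenever the root reaches an original cycle vertex, inspect the vertices whose parents changed since the previous one. This finds the endpoints of all the intervals in $O(n)$ total time. ∎

Condition (4) is equivalent to
$$I(c_j,c_{j+1})\supseteq\{j-\lfloor t/2\rfloor+1,\dots,j\}\quad\text{for all }j,$$
which takes $O(t)$ time to check.

Suppose it holds, and consider a candidate from Lemma 6. By (5), $d(v,c_k)=\gamma$ exactly when $d(c_k,\cdot)$ increases along each of the $\alpha$ edges of the forest path from $v$ to $c_i$. Equivalently, $k$ lies in
$$J(v)=\bigcap_u I\bigl(u,\operatorname{parent}(u)\bigr),$$
where $u$ ranges over the non-root vertices of that path.

None of these intervals contains $i$, because $d(c_i,\cdot)$ decreases along the path. They are thus ordinary intervals in the linear order $i+1,\dots,i+t-1$. So $J(v)$ is obtained from $J(\operatorname{parent}(v))$ in constant time. Six forest traversals test all the candidates, which proves part 1.

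### 5.3 General instances

We must evaluate $O(n)$ distances of the form $d(v,c_k)$: first those in (4), and then, if (4) holds, those of the candidates. Breadth-first search from every cycle vertex does this in $O(mt)$ time. We use this method if $t\le\max\{100,\sqrt n\}$.

Otherwise we use the familiar idea of hitting long paths with few vertices. Choose $O(1)$ *centres* on $C$ so that every $c_k$ is within $t/24$ of a centre along $C$. Run breadth-first search from each centre. Reject if its distance to some cycle vertex is less than the distance along $C$.

Consider a query $d(v,c_k)$, and let $z$ be a centre within $t/24$ of $c_k$. We claim that $d(z,v)\ge t/8$.

- For a query from (4), the check just made gives $d(z,v)\ge\lfloor t/2\rfloor-t/24\ge t/8$.
- For a candidate, (5) gives $d(z,v)\ge t/6-t/24=t/8$.

Every path from $c_k$ to $v$ therefore meets each level $\{u:d(z,u)=\ell\}$ with $t/24\le\ell\le t/8$. There are $\Omega(t)$ such levels, so the smallest one, $B_z$, has $O(n/t)$ vertices. Then
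$$d(v,c_k)=\min_{u\in B_z}\bigl(d(v,u)+d(u,c_k)\bigr).$$
Searching from all vertices of all the sets $B_z$ answers every query in $O(mn/t)$ total time. This proves part 2.

### 5.4 The reduction from triangle detection

Let $H$ be a graph on $\{1,\dots,N\}$. We use the standard four-layer graph. It has vertices $v^0,v^1,v^2,v^3$ for each $v$, and an edge $u^\ell v^{\ell+1}$ for $0\le\ell\le2$ whenever $u$ and $v$ are adjacent in $H$. A path from $u^0$ to $v^3$ has length at least 3. There is a path of length 3 from $v^0$ to $v^3$ exactly when $v$ lies in a triangle.

Put $h=2N+4$ and add a cycle $C$ of length $t=2h+1$. Join $v^0$ to $c_{2v}$, and $v^3$ to $c_{2v+h}$, by paths of length $N$. Keep the component containing $C$. This instance has $\Theta(N^2)$ vertices and edges and is built in $O(N^2)$ time. Since $t$ is odd, it is universal exactly when $C$ is isometric.

If $v$ lies in a triangle, then $d(c_{2v},c_{2v+h})\le2N+3<h$, so $C$ is not isometric.

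Suppose $H$ has no triangle. Consider a path that leaves $C$ and first returns to it at a different vertex. There are three cases.

- Both ends have the form $c_{2v}$, or both have the form $c_{2v+h}$. The path has length at least $2N$, which exceeds their distance along $C$.
- The ends are $c_{2u}$ and $c_{2v+h}$ with $u\ne v$. The path has length at least $2N+3=h-1$, and their distance along $C$ is at most $h-1$.
- The ends are $c_{2v}$ and $c_{2v+h}$. The path has length at least $2N+4=h$.

No such path is a shortcut, so $C$ is isometric. Thus the instance is universal exactly when $H$ is triangle-free, which completes the proof of Theorem C. ∎
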